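\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\ff}{{\bf f}}
\newcommand{\ee}{{\bf e}}
\newcommand{\G}{\Gamma}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\tR}{\widetilde R}
\newcommand{\tJ}{\widetilde J}
\newcommand{\codim}{\operatorname{codim}}

\title{On the Hodge Structure of Arbitrary Quasi-smooth Hypersurfaces in Toric Varieties}
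\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper describes the Hodge structure of every quasi-smooth hypersurface in every complete toric variety by a variant of the Jacobian ring. Our starting point is the theorem of Batyrev and Cox \cite[Theorem 10.13]{BC}, which extends the method of Griffiths \cite{Gr}. Let $X=\{f=0\}$ be a quasi-smooth ample Cartier divisor of class $\beta$ in a complete simplicial toric variety of dimension $d$. Let $S=\C[z_1,\dots,z_n]$ be the homogeneous coordinate ring, $\beta_0$ the anticanonical class, and $J(f)$ the Jacobian ideal. Their theorem gives
\[ (S/J(f))_{(d-p)\beta-\beta_0}\cong PH^{p,d-1-p}(X)\qquad (p\ne d/2-1). \]

Later work weakened ampleness at the price of assuming that $X$ is nondegenerate, i.e., transversal to all torus orbits. Under that assumption, Mavlyutov \cite{M1,M2} described the middle cohomology of big and nef hypersurfaces using the ideal
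\[ J_1(f)=\langle z_i\,\partial f/\partial z_i\rangle : z_1\cdots z_n \]
of \cite{Ba,BC} and its analogues on faces; see also \cite{BM,Bo}. Hodge numbers of nondegenerate hypersurfaces are computed in \cite{DK,BB}. For a general quasi-smooth hypersurface, Mavlyutov \cite{M1} constructed a residue map from $S/J(f)$ to the middle cohomology and computed cup products of residues. To our knowledge, neither its kernel nor the rest of the cohomology has been described in this generality. In fact, both $J(f)$ and $J_1(f)$ give wrong answers, already for smooth big and nef hypersurfaces (Example \ref{ex.fail}).

We remove the hypotheses ``ample'', ``Cartier'' and ``simplicial'', as well as the restriction on $p$, and we add no other hypothesis. The correct ideal $\tJ(f)$ is obtained by forming $J_1$ for a polynomial with indeterminate coefficients and specializing the coefficients {\em afterwards}. Each face $\G$ of the Newton polytope of $f$ gives in this way a graded module $\tR_\G(f)$. Our main result, Theorem \ref{main}, states that for all $p,q$
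\[ IH^{p,q}(X)\ \cong\ \C^{\,\delta_{pq}\tau_p}\ \oplus\bigoplus_{\dim\G+2j=p+q+1}\big(\tR_\G(f)_{q+1-j}\big)^{\oplus c_{\G,j}}, \]
with explicit combinatorial integers $\tau_p$ and $c_{\G,j}$. Intersection cohomology is ordinary cohomology when the fan is simplicial. The hypersurface may be degenerate, and its class need not be nef.

The paper is organized as follows.
\medskip

{\em Sections 1 and 2.} We define $\tR(f)$, and we show that its universal version is Cohen--Macaulay by constructing a free resolution. The argument with two filtrations is adapted from Borisov \cite{Bo}, who used it for nondegenerate coefficients.

{\em Section 3.} We find generators of $\tJ(f)$. Besides the usual Jacobian relations, faces of codimension $2b+1$ contribute relations of degree $b+1$ in $f$, often given by Pfaffians. The underlying Tor computation is closely related to the work of Kim and Venkatesh \cite{KV}.

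{\em Section 4.} We show that $\tR(f)$ is the graded space of a pure Hodge structure whenever it is finite-dimensional. The $\mathcal D$-modules used here are of hypergeometric type; see \cite{Sti,Bo,RS} for these modules and their filtrations, and \cite{Schn} for pole order filtrations on minimal extensions.

{\em Sections 5 and 6.} We study the local structure of quasi-smooth hypersurfaces and prove the main theorem. The main point is that quasi-smoothness forces the relevant modules $\tR_\G(f)$ to be finite-dimensional.

{\em Section 7.} We determine the kernel of the residue map for big and nef hypersurfaces, prove a Macaulay duality, recover the theorem of Batyrev and Cox, and treat complete intersections.

\section{The Jacobian module of a lattice polytope}

Let $M$ be a lattice and $\Delta\subset M_{\bf R}$ a lattice polytope of dimension $e\ge0$. Its faces include $\Delta$ and the empty face, of dimension $-1$. For a face $\G$, let $K_\G\subset{\bf R}\oplus M_{\bf R}$ be the cone over $\{1\}\times\G$, let $E_\G$ be its complex span, and put $r_\G=\dim E_\G=\dim\G+1$.

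Let $A_\G$ be the algebra spanned by the monomials $x^\mu$, where $\mu$ is a lattice point of $K_\G$. It is graded by the first coordinate of $\mu$. Let $I_\G\subset A_\G$ be the ideal spanned by the monomials in the relative interior of $K_\G$. Thus $A_\emptyset=I_\emptyset=\C$. We omit the subscript when $\G=\Delta$. For $\mu\in K$, let $\G(\mu)$ be the smallest face whose cone contains $\mu$.

The letter $m$ denotes a lattice point of $\Delta$, identified with $(1,m)$. Let $l$ be the number of these points, and let $L=A_1$ be the space of polynomials $f=\sum a_mx^m$, with coordinates $u=(u_m)$. The universal polynomial is $\ff=\sum u_mx^m\in A[u]$. For $\nu\in E^*$, put $\theta_\nu x^\mu=\langle\mu,\nu\rangle x^\mu$, and let $\langle\theta\ff\rangle\subset A[u]$ be the ideal generated by all $\theta_\nu\ff$.

\begin{defn}{\rm Put
\[ \cJ=I[u]\cap\langle\theta\ff\rangle,\qquad \cR=I[u]/\cJ . \]
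For $f\in L$, let $\tJ(f)\subset I$ be the image of $\cJ$ under $u_m\mapsto a_m$. The {\em Jacobian module} of $f$ is the graded $A$-module $\tR(f)=I/\tJ(f)$.}
\end{defn}

For a face $\G$ we define $\cR_\G$ and $\tR_\G(f)$ in the same way, using $A_\G$, $I_\G$ and $\ff_\G=\sum_{m\in\G}u_mx^m$. We keep all $l$ variables $u_m$, so $\tR_\G(f)$ is defined for $f\in L$ and depends only on the truncation $f_\G$. Everything proved below for $\Delta$ applies to its nonempty faces, the extra variables being parameters.

\begin{lem}\label{regular}
If $\nu$ runs over a basis of $E_\G^*$, then the $\theta_\nu\ff_\G$ form a regular sequence in $A_\G[u]$. The quotient is Cohen--Macaulay of dimension $l$.
\end{lem}

\proof The graded ring $A_\G[u]$ is Cohen--Macaulay of dimension $r_\G+l$ by Hochster's theorem. The orbit of ${\rm Spec}\,A_\G$ belonging to $\G'\le\G$ has dimension $r_{\G'}$. Over it, the equations read $\sum_{m\in\G'}u_mx^m\,m=0$, and these are $r_{\G'}$ independent linear conditions on $u$. So the zero locus has dimension $l$. \qed

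For $\G\le\G'$, let $g(\G'/\G)\in{\bf Z}[t]$ be the toric $g$-polynomial of the quotient polytope, and let $g^*(\G'/\G)$ be that of its polar. Both equal $1$ if $\G=\G'$, and both have degree $<(r_{\G'}-r_\G)/2$ otherwise. We will use Stanley's inversion formula \cite[\S8]{St}:
\begin{equation}\label{inv}
\big(g^*(\G'/\G)\big)_{\G\le\G'}\quad\hbox{and}\quad\big((-1)^{r_{\G'}-r_\G}g(\G'/\G)\big)_{\G\le\G'}\quad\hbox{are inverse matrices.}
\end{equation}

\section{A free resolution}

The face $\G$ corresponds to the face $\sigma_\G=K^\vee\cap E_\G^\perp$ of the dual cone, of dimension $\codim\G=r-r_\G$. Let $\cL_\G$ be the stalk at $\sigma_\G$ of the complexified minimal extension sheaf on the fan of faces of $K^\vee$. It is a graded ${\rm Sym}\,E$-module, with $E$ in degree 1, and there are restriction maps $\cL_\G\to\cL_{\G'}$ for $\G\le\G'$. We use the following facts from \cite{BBFK,BL}; see also \cite[\S2]{Br} and \cite[\S2]{Bo}.

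\begin{description}
\item[\rm(L1)] $\cL_\Delta=\C$. Each $\cL_\G$ is free over ${\rm Sym}(E/E_\G)$, and $\overline\cL_\G=\cL_\G/E\cL_\G$ has Poincar\'e polynomial $g^*(\Delta/\G)$.
\item[\rm(L2)] The sheaf is flabby. On a simplicial subfan it is the sheaf of conewise polynomial functions.
\item[\rm(L3)] For $\G\ne\Delta$, the kernel $\cL^!_\G$ of $\cL_\G\to\prod_{\G'>\G}\cL_{\G'}$ is free over ${\rm Sym}(E/E_\G)$, with generators in degrees $>\frac12\codim\G$.
\end{description}

\begin{defn}{\rm Let $\mathcal P=\bigoplus_\mu x^\mu\cL_{\G(\mu)}$, the sum being over the lattice points of $K$. This is an $A$-module by $x^{\mu'}\cdot x^\mu s=x^{\mu+\mu'}s|_{\G(\mu+\mu')}$. Put
\[ \cK=\mathcal P[u]\otimes\Lambda E, \]
where $x^\mu s\otimes\omega$ has cohomological degree $2\deg s+\deg\omega$. Define operators of degree one by
\[ \iota(x^\mu s\otimes w_1\wedge\cdots\wedge w_k)=\sum_i(-1)^{i-1}x^\mu w_is\otimes w_1\wedge\cdots\widehat{w_i}\cdots\wedge w_k, \]
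\[ \xi=\sum_mu_mx^m\,m\wedge,\qquad \delta(x^\mu s\otimes\omega)=x^\mu s\otimes\mu\wedge\omega . \]}
\end{defn}

These operators have square zero. They anticommute because $E_\G$ annihilates $\cL_\G$. We give $\cK$ the $A[u]$-linear differential $\partial=\iota+\xi$; the operator $\delta$ will be used in Section 4. Fixing a generator of $\Lambda^rE$, we get maps of complexes
\begin{equation}\label{maps}
I[u]\otimes\Lambda^rE\ \longrightarrow\ \cK\ \longrightarrow\ (A[u]\otimes\Lambda E,\ \xi),
\end{equation}
where the second is restriction to $\cL_\Delta$. By Lemma \ref{regular}, the only cohomology of the last complex is $A[u]/\langle\theta\ff\rangle$, in degree $r$.

\begin{theo}\label{resol}
We have $H^i(\cK)=0$ for $i\ne r$, and the maps $(\ref{maps})$ identify $H^r(\cK)$ with $\cR$. Moreover, $\cR$ is a Cohen--Macaulay $A[u]$-module of dimension $l$.
\end{theo}

\proof For each face choose a splitting $E=E_\G\oplus E'_\G$. First filter $\mathcal P$ by $\dim\G(\mu)$. The graded pieces of $\cK$ are the tensor products
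\[ (I_\G[u]\otimes\Lambda E_\G,\ \xi)\otimes(\cL_\G\otimes\Lambda E'_\G,\ \iota). \]
The second factor is a Koszul resolution of $\overline\cL_\G$. By (L1), for $\G\ne\Delta$ the product has cohomology only in degrees $<r_\G+\codim\G=r$. The piece for $\G=\Delta$ is the subcomplex $I[u]\otimes\Lambda E$. Hence $H^i(\cK)=0$ for $i>r$, and $I[u]\to H^r(\cK)$ is onto.

Next let $\mathcal P^j$ be spanned by the $x^\mu s$ such that $s$ restricts to zero on every face $\G\ge\G(\mu)$ of codimension $<j$. This is a submodule. By flabbiness, restriction to the faces of codimension $j$ gives
\[ \mathcal P^j/\mathcal P^{j+1}\cong\bigoplus_{\codim\G=j}A_\G\otimes\cL^!_\G, \]
where $A_\G$ is viewed as a quotient of $A$ and $\cL^!_\Delta=\C$. The graded pieces of $\cK$ are now
\[ (A_\G[u]\otimes\Lambda E_\G,\ \xi)\otimes(\cL^!_\G\otimes\Lambda E'_\G,\ \iota). \]
By Lemma \ref{regular} and (L3), the cohomology of this piece is a sum of copies of $A_\G[u]/\langle\theta\ff_\G\rangle$, which lie in degrees $>r$ if $\G\ne\Delta$. The piece for $\G=\Delta$ is the quotient complex in (\ref{maps}). Hence $H^i(\cK)=0$ for $i<r$, and $H^r(\cK)$ injects into $A[u]/\langle\theta\ff\rangle$. This proves the first assertion.

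The cohomology modules of the pieces of the second filtration have depth $l$ and lie in degrees $\ge r$. So the local hypercohomology of $\cK$ at the homogeneous maximal ideal of $A[u]$ vanishes in degrees $<r+l$. Thus $\cR$ has depth at least $l$. Its dimension is at most $l$, since it is contained in $A[u]/\langle\theta\ff\rangle$. \qed

\begin{coro}\label{free}
The set $L^{\rm fin}=\{f\in L:\dim\tR(f)<\infty\}$ is Zariski open, and every graded piece $\cR_k$ is locally free over it.
\end{coro}

\proof The complement of $L^{\rm fin}$ is the image of the support of $\cR$ in ${\rm Proj}\,A\times L$, so it is closed. Let $f\in L^{\rm fin}$. The support of $\cR$ meets ${\rm Spec}\,A\times\{f\}$ at most in the point $(0,f)$. There $\cR$ is zero or Cohen--Macaulay of dimension $l$, so the $l$ elements $u_m-a_m$ have no higher Koszul homology on it. Hence ${\rm Tor}_1^{\C[u]}(\cR_k,\C_f)=0$, and the finite $\C[u]$-module $\cR_k$ is free near $f$. \qed

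\section{Generators of the ideal $\tJ(f)$}

The terms $v_m=u_mx^m$ of $\ff$ are algebraically independent. For $Q\in\C[v]$, we write $Q(f)\in A$ for the result of substituting the terms $a_mx^m$ of $f$.

\begin{defn}{\rm Let $\mathcal Q_\G\subset\C[v]$ be the ideal of polynomials which vanish on the linear space $\{\sum v_mm=0\}$ and, for every facet $\Phi\ge\G$, on the coordinate subspace $\{v_m=0\hbox{ for }m\notin\Phi\}$.}
\end{defn}

Give $x^\mu$ the {\em weight} $\mu$ and $u_m$ the weight $-m$. For $\mu\in K$, the part of $A[u]$ of weight $\mu$ is $x^\mu\C[v]$. The $\theta_\nu\ff$ are the linear equations of the space $\{\sum v_mm=0\}$. A monomial $x^\mu\prod v_m^{\alpha_m}$ lies in $I[u]$ exactly when, for every facet $\Phi\ge\G(\mu)$, it involves some $v_m$ with $m\notin\Phi$. Therefore
\begin{equation}\label{weight}
\hbox{the part of $\cJ$ of weight $\mu\in K$ is }\ x^\mu\mathcal Q_{\G(\mu)} .
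\end{equation}

\begin{theo}\label{gens}
For each face $\G$ of odd codimension $2b+1$, possibly empty, there are forms $Q_{\G,i}\in\mathcal Q_\G$ of degree $b+1$, as many as the coefficient of $t^b$ in $g^*(\Delta/\G)$, with the following property. For every $f\in L$, the vector space $\tJ(f)$ is spanned by
\[ x^\mu\,\theta_\nu f\quad(x^\mu\in I,\ \nu\in E^*)\qquad\hbox{and}\qquad x^\mu\,Q_{\G,i}(f)\quad(x^\mu\in I_\G). \]
If $\G$ is a facet with normal $\nu$, its single form is $\theta_\nu\ff$.
\end{theo}

\proof The quotient $\cK'=\cK/(I[u]\otimes\Lambda^rE)$ is a complex of free $\C[u]$-modules. By Theorem \ref{resol}, its only cohomology is $H^{r-1}(\cK')\cong\cJ$, the isomorphism being $y\mapsto\partial y$. Since $\C[u]$ has finite global dimension, reduction modulo $\langle u\rangle$ gives
\[ \cJ/\langle u\rangle\cJ\cong H^{r-1}(\mathcal P\otimes\Lambda E,\iota). \]
The total cohomology of $(\mathcal P\otimes\Lambda E,\iota)$ is $\bigoplus_\G I_\G\otimes\overline\cL_\G\otimes\Lambda E_\G$. By (L1), its part of degree $r-1$ is
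\begin{equation}\label{tor}
(I\otimes\Lambda^{r-1}E)\ \oplus\bigoplus_{\codim\G=2b+1}I_\G\otimes(\overline\cL_\G)_b\otimes\Lambda^{r_\G}E_\G .
\end{equation}
Lift a basis of (\ref{tor}) to cocycles $y$ of $\cK'$. By the graded Nakayama lemma, the $\partial y$ generate $\cJ$ over $\C[u]$, so their specializations span $\tJ(f)$.

The first summand gives the elements $x^\mu\theta_\nu\ff$. For the others, note that $\partial$ preserves both the weight and the grading $\deg_u-\deg s-\deg\omega+r$, so we may take homogeneous lifts. A class belonging to $x^\mu\in I_\G$ has weight $\mu$ and second degree $r-b-r_\G=b+1$. By (\ref{weight}), $\partial y=x^\mu Q$ with $Q\in\mathcal Q_\G$ of degree $b+1$. The weight $\mu$ part of the complex $\cK$ depends only on $\G(\mu)$, so the same forms serve for all $x^\mu\in I_\G$. For a facet, we take $y=x^\mu\otimes\epsilon_\G$, where $\epsilon_\G$ generates $\Lambda^{r_\G}E_\G$. \qed

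In particular, $\tJ(f)$ is spanned by all $x^\mu Q(f)$ with $Q\in\mathcal Q_{\G(\mu)}$, and the relations are found by linear algebra depending only on $\Delta$. There is often a closed formula.

\begin{prop}\label{pfaff}
Let $\codim\G=2b+1\ge3$, and suppose that the proper faces of $\sigma_\G$ are simplicial, as is always the case if $b=1$. Let $\phi$ be a conewise linear function on the boundary of $\sigma_\G$. For $m\notin\G$, choose $\phi_m\in E$ equal to $\phi$ on $\sigma_\G\cap m^\perp$. Then the forms $Q_{\G,i}$ may be chosen among the Pfaffians
\[ Q_\phi=\Big(\sum_mv_m\,m\Big)\wedge\Big(\sum_{m\notin\G}v_m\,m\wedge\phi_m\Big)^b\wedge\epsilon_\G\ \in\ \C[v]\otimes\Lambda^rE\cong\C[v]. \]
\end{prop}

\proof By (L2) and (L3), in degrees $\le b$ the module $\cL_\G$ consists of the conewise polynomial functions on the boundary of $\sigma_\G$. So $(\cL_\G)_b$ is spanned by powers $\phi^b$. Put $\eta=\sum_{m\notin\G}v_m\,m\wedge\phi_m$ and
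\[ y=x^\mu\sum_{j=0}^b\frac1{j!}\,\phi^{b-j}\,\eta^j\wedge\epsilon_\G\ \in\ \cK^{r-1}\qquad(x^\mu\in I_\G). \]
On $\sigma_\G\cap m^\perp$ we have $\iota(m\wedge\phi_m)=-\phi\,m$. Hence
\[ \iota(\eta^j\wedge\epsilon_\G)=-j\,\phi\,\xi(\eta^{j-1}\wedge\epsilon_\G). \]
The sum for $\partial y$ therefore telescopes to $x^\mu Q_\phi/b!$. This element of $A[u]\otimes\Lambda^rE$ is killed by $\partial$ and by $\xi$, hence by $\iota$, and this forces it into $I[u]\otimes\Lambda^rE$. So $y$ is a cocycle of $\cK'$ lifting $x^\mu\phi^b\otimes\epsilon_\G$. \qed

\section{The Hodge structure attached to a polynomial}

Let $\cN_*$ be the quotient of $A[u]$ by $\sum_\nu(\theta_\nu+\theta_\nu\ff)A[u]$, and let $\cN$ be the image of $I[u]$ in $\cN_*$. The operators $u_m$ and $\nabla_m=\partial/\partial u_m+x^m$ make both into modules over the Weyl algebra of $L$. Let $G_k\cN_*$ and $G_k\cN$ be the images of $A_{\le k}[u]$ and $I_{\le k}[u]$. We define $\cN_\G$ similarly; in particular $\cN_\emptyset=\C[u]$.

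\begin{lem}\label{strict}
We have ${\rm Gr}^G\cN=\cR$ and $G_k\cN=\cN\cap G_k\cN_*$.
\end{lem}

\proof Filter $\cK$ by $\deg x^\mu-\deg s-\deg\omega+r$. The filtration is bounded below in each cohomological degree. The operator $\partial$ preserves this grading and $\delta$ lowers it. By Theorem \ref{resol}, the spectral sequence of $(\cK,\partial+\delta)$ degenerates, and $H^r(\cK,\partial+\delta)$ has associated graded module $\cR$. Likewise ${\rm Gr}^G\cN_*=A[u]/\langle\theta\ff\rangle$ by Lemma \ref{regular}. The maps (\ref{maps}) induce filtered maps
\[ I[u]\to H^r(\cK,\partial+\delta)\to\cN_* . \]
On associated graded modules, the first is surjective and the second is injective. The lemma follows. \qed

Put $C_\G={\rm Spec}\,A_\G$ and $\PP_\G={\rm Proj}\,A_\G$. The monomials $x^m$ define finite morphisms $\varphi:C\to L^*$ and $\bar\varphi:\PP_\Delta\to\mathbb P(L^*)$, the target being the space of lines in $L^*$. A nonzero $f\in L$ defines a hyperplane $H_f\subset\mathbb P(L^*)$. It is {\em non-characteristic} for a constructible complex if its conormal bundle meets the micro-support only in the zero section. We normalize intersection complexes $IC$ to be $\Q$ in degree zero on the smooth locus.

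\begin{lem}\label{fourier}
{\rm(i)} The modules $\cN_\G$, $\emptyset\le\G\le\Delta$, are semisimple, and no two of them have a common simple summand.

{\rm(ii)} For $f\ne0$, the module $\tR_\G(f)$ is finite-dimensional if and only if $H_f$ is non-characteristic for $\bar\varphi_*IC_{\PP_\G}$.
\end{lem}

\proof Make $\cN_\G$ into a $\mathcal D_{L^*}$-module by letting the coordinate $\lambda_m$ act as $\nabla_m$ and $\partial/\partial\lambda_m$ as $-u_m$. We claim that it corresponds to $\varphi_*IC_{C_\G}$, up to shift, under the Riemann--Hilbert correspondence. It is enough to treat $\G=\Delta$.

Let $\pi:\widetilde C\to C$ be a toric resolution, with boundary $Y$ and open orbit $j$. The $\mathcal D$-modules $j_*\mathcal O$ and $j_!\mathcal O$ are resolved by the complexes induced from $\Omega^\bullet(\log Y)$ and $\Omega^\bullet(\log Y)(-Y)$; see \cite[3.11]{Sa1}. We have
\[ \Omega^\bullet(\log Y)=\mathcal O\otimes\Lambda E,\qquad R\G(\widetilde C,\mathcal O)=A,\qquad R\G(\widetilde C,\mathcal O(-Y))=I. \]
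Hence the direct images on $L^*$ are the complexes $A[u]\otimes\Lambda E$ and $I[u]\otimes\Lambda E$, with differential $\delta+\xi$, and the canonical map is the inclusion. So $\cN$ is the image of $(\varphi\pi j)_!\mathcal O$ in $(\varphi\pi j)_*\mathcal O$. Since $\varphi$ is finite, this proves the claim.

The perverse sheaf $\varphi_*IC_{C_\G}[r_\G]$ is the intermediate extension of a local system with finite monodromy. So it is semisimple, and all its simple summands have support $\varphi(C_\G)$. These supports are distinct, which gives (i).

The module $\cN_\G$ is graded by $\deg_x-\deg_u$. On each graded piece, the filtration by degree in $u$ is a shift of $G$. By Lemma \ref{strict}, it is therefore a good filtration over $\mathcal D_{L^*}$ with graded module $\cR_\G$. Thus the micro-support of $\varphi_*IC_{C_\G}$ in $L^*\times L$ is the image of the support of $\cR_\G$. It follows that $\tR_\G(f)$ is finite-dimensional exactly when this micro-support contains no point $(\lambda,f)$ with $\lambda\ne0$. On $L^*\setminus\{0\}$, the complex $\varphi_*IC_{C_\G}$ is the pullback of $\bar\varphi_*IC_{\PP_\G}$. This gives (ii). \qed

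A polynomial $f\in L$ is {\em nondegenerate} if the $\theta_\nu f$ have no common zero on $C\setminus\{0\}$. These polynomials form a dense open set $L^{\rm nd}\subset L^{\rm fin}$, and their truncations to faces are again nondegenerate. Let $T_\G$ be the open orbit of $\PP_\G$, and let $Z_\G\subset T_\G$ be the zero set of $f_\G$. Let $PH^{e-1}(Z)$ be the cokernel of $H^{e-1}(T)\to H^{e-1}(Z)$, and fix an invariant volume form $\omega_T$ on $T$. We recall the known results on nondegenerate polynomials.

\begin{theo}\label{batyrev}
{\rm(\cite{DK}, \cite[\S\S7--9]{Ba}; see also \cite{Sti}, \cite[\S4]{KM})}
Let $e\ge1$ and $f\in L^{\rm nd}$. The map $H^i(T)\to H^i(Z)$ is bijective for $i<e-1$ and injective for $i=e-1$. The formula
\[ {\rm res}(B)=(-1)^{k-1}(k-1)!\ {\rm Res}\,(B\,\omega_T/f^k)\qquad(B\in A_k,\ k\ge1) \]
induces an isomorphism
\[ A_{\ge1}\Big/\sum_\nu(\theta_\nu+\theta_\nu f)A\ \cong\ PH^{e-1}(Z). \]
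The elements of degree $\le k$ map onto $F^{e-k}$, and $I$ maps onto $W_{e-1}$.
\end{theo}

Let $\cV_\Delta$ be the polarizable variation of Hodge structure of weight $e-1$ on $L^{\rm nd}$ with fibres $W_{e-1}PH^{e-1}(Z)$. We put $\cV_\Delta=0$ if $e=0$.

\begin{theo}\label{hodge}
The variation $\cV_\Delta$ extends to $L^{\rm fin}$. If $V(f)$ is its fibre at $f\in L^{\rm fin}$, then there are natural isomorphisms
\[ \tR(f)_k\cong V(f)^{e-k,\,k-1}. \]
Under them, the infinitesimal variation in the direction of $x^m\in L$ is multiplication by $x^m$.
\end{theo}

\proof If $e=0$, then $L^{\rm fin}=L^{\rm nd}$ and $\cR$ vanishes there. Let $e\ge1$. Differentiating the formula for res shows that it carries $\nabla_m$ to the Gauss--Manin connection. So Theorem \ref{batyrev} and Lemma \ref{strict} give an isomorphism of algebraic connections $\cN\cong\cV_\Delta\otimes\mathcal O$ over $L^{\rm nd}$, which takes $G_k$ to $F^{e-k}$.

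By Corollary \ref{free}, the $\cR_k$ are vector bundles on $L^{\rm fin}$. They vanish for $k>e$, because they do so on $L^{\rm nd}$. Hence $\cN$ is a flat vector bundle on $L^{\rm fin}$, the $G_k$ are subbundles, and the fibres of the graded pieces are the $\tR(f)_k$. In particular, the local system $\cV_\Delta$ extends to $L^{\rm fin}$. By Griffiths' removable singularity theorem (see \cite[(4.11)]{Sch}), it extends as a polarizable variation of Hodge structure. The subbundles $F^{e-k}$ and $G_k$ agree on a dense open set, hence everywhere. Finally, $\nabla_m$ acts on ${\rm Gr}^G\cN$ as $x^m$. \qed

\begin{coro}\label{disjoint}
On any dense Zariski open subset of $L^{\rm nd}$, no two of the local systems $\cV_\G$, $\G\ne\emptyset$, have a common irreducible constituent, and none has a trivial constituent.
\end{coro}

\proof The restrictions of the $\cN_\G$ are Gauss--Manin connections, so they are regular; for $\G=\emptyset$ we get the trivial connection. A simple $\mathcal D$-module restricts to zero or to a simple module, and in the second case the restriction determines it. Now apply Lemma \ref{fourier}(i) and the Riemann--Hilbert correspondence. \qed

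\section{Quasi-smooth hypersurfaces}

Let $\PP$ be any complete toric variety of dimension $d$, with character lattice $M$, fan $\Sigma$, ray generators $\ee_1,\dots,\ee_n$ and invariant divisors $D_i$. It is the good quotient of an open set $U(\Sigma)\subset{\rm Spec}\,S$ by a diagonalizable group. A polynomial $f\in S_\beta$, and the hypersurface $X\subset\PP$ which it defines, are {\em quasi-smooth} if $f$ and its partial derivatives have no common zero in $U(\Sigma)$. This is the definition of \cite{BC}, used for non-simplicial fans in \cite{ACG}.

Write $\beta=[\sum b_iD_i]$. The monomials of $S_\beta$ correspond to the lattice points of
\[ \Delta_\beta=\{w\in M_{\bf R}:\langle w,\ee_i\rangle\ge-b_i\hbox{ for all }i\}. \]
Fix a quasi-smooth $f$ and a lattice polytope $\Delta\subset\Delta_\beta$ containing the Newton polytope of $f$. One may always take the Newton polytope itself. Then $L\subset S_\beta$, and the quasi-smooth members of $L$ form a nonempty open cone $L^{\rm qs}$. Let $\cX\subset\PP\times L^{\rm qs}$ be the universal hypersurface, with projection $p:\cX\to L^{\rm qs}$.

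\begin{defn}{\rm For $\sigma\in\Sigma$, let $\G_\sigma$ be the face of $\Delta$ on which $\langle\,\cdot\,,\ee_i\rangle=-b_i$ for all $\ee_i\in\sigma$. It may be empty.}
\end{defn}

If $\G_\sigma=\emptyset$, then the orbit $O_\sigma$ lies in every member of $L$. The remaining orbits form an open set $\PP^\circ$, on which $L$ defines a toric morphism $\psi:\PP^\circ\to\PP_\Delta$. It restricts to a trivial fibration $O_\sigma\to T_{\G_\sigma}$ whose fibre is a torus of dimension $d-\dim\sigma-\dim\G_\sigma$. The preimage of $Z_{\G_\sigma}$ is $X\cap O_\sigma$.

Let $g(\sigma)$ be the $g$-polynomial of a cross-section of $\sigma$. Recall that along $O_\sigma$ the odd cohomology sheaves of $IC_\PP$ vanish, while the one in degree $2j$ is constant and equal to $\Q(-j)^{g_j(\sigma)}$; see \cite{Sa2}.

\begin{defn}{\rm If $\G_\sigma\ne\emptyset$, put $\gamma_\sigma=g(\sigma)$. If $\G_\sigma=\emptyset$, then by quasi-smoothness some monomial of $L$ is the product of one variable $z_i$ with $\ee_i\in\sigma$ and of variables $z_j$ with $\ee_j\notin\sigma$. In this case put $\gamma_\sigma=g(\sigma/\ee_i)$, where $\sigma/\ee_i$ is the image of $\sigma$ modulo ${\bf R}\ee_i$. If $\Sigma$ is simplicial, then $\gamma_\sigma=1$ for all $\sigma$.}
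\end{defn}

\begin{lem}\label{local}
{\rm(i)} Analytically locally on $\cX$, the map $p$ is a product projection.

{\rm(ii)} The polynomial $\gamma_\sigma$ is well defined. On $\cX\cap(O_\sigma\times L^{\rm qs})$ the odd cohomology sheaves of $IC_\cX$ vanish, and the one in degree $2j$ is constant and equal to $\Q(-j)^{\gamma_{\sigma,j}}$.
\end{lem}

\proof Take a point of $\cX$ over $O_\sigma$, and a point $\hat x$ in the closed orbit above it. Thus $z_i(\hat x)=0$ exactly for $\ee_i\in\sigma$.

Suppose first that $\partial\ff/\partial z_i(\hat x)\ne0$ for some $\ee_i\in\sigma$. The projection from $\{\ff=0\}$ to $\{z_i=0\}$ which forgets $z_i$ is equivariant and \'etale at $\hat x$, and it is the identity on the closed orbit of $\hat x$. Apply Luna's fundamental lemma \cite[II.2]{Lu} over the affine chart of $\sigma$. It shows that the induced map from $\cX$ to $D_i\times L^{\rm qs}$ is \'etale at our point. This proves (i) there.

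Otherwise $\G_\sigma\ne\emptyset$. Dividing $\ff$ by a monomial of $\G_\sigma$ gives an equation of $\cX$ on the affine chart of $\sigma$, whose differential along $O_\sigma$ is nonzero at our point. The chart is the product of $O_\sigma$ and an affine toric variety. Solving for one coordinate of $O_\sigma$ proves (i).

The open set $\cX^\circ=\cX\cap(\PP^\circ\times L^{\rm qs})$ is smooth over $\PP^\circ$, being open in a vector bundle. So on $\cX^\circ$ the complex $IC_\cX$ is the pullback of $IC_\PP$. This gives (ii) when $\G_\sigma\ne\emptyset$.

If $\G_\sigma=\emptyset$, then the irreducible variety $O_\sigma\times L^{\rm qs}$ is covered by the open sets where $\partial\ff/\partial z_i\ne0$, for $\ee_i\in\sigma$. On each nonempty one, the \'etale map above identifies the cohomology sheaves of $IC_\cX$ with those of $IC_{D_i}$. Hence they are local systems which are constant on a dense Zariski open set, and (ii) follows. \qed

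Since $p$ is proper, Lemma \ref{local}(i) shows that $\cH^k=R^kp_*IC_\cX$ is a local system with fibres $IH^k(X)$. By \cite{Sa1}, it is a polarizable variation of Hodge structure of weight $k$.

\section{The cohomology of a quasi-smooth hypersurface}

We keep the notation of Section 5.

\begin{defn}{\rm For $\sigma\in\Sigma$, put $w_\sigma=\gamma_\sigma\cdot(t-1)^{d-\dim\sigma-\dim\G_\sigma}$. For every face $\G$, including the empty one, put
\[ c_\G=\sum_jc_{\G,j}t^j=\sum_{\sigma\,:\,\G_\sigma\ge\G}(-1)^{\dim\G_\sigma-\dim\G}\,w_\sigma\,g(\G_\sigma/\G). \]
Finally, put
\[ \tau=\sum_j\tau_jt^j=t^{-1}\Big(c_\emptyset+\sum_{\sigma\in\Sigma}\gamma_\sigma\cdot(t-1)^{d-\dim\sigma}\Big). \]}
\end{defn}

We compute in Grothendieck groups of mixed Hodge modules, where $t$ is the class of $\Q(-1)$. The first step concerns all quasi-smooth polynomials, degenerate or not.

\begin{prop}\label{finite}
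If $\G\ne\emptyset$ and $c_\G\ne0$, then $\tR_\G(f)$ is finite-dimensional for every $f\in L^{\rm qs}$.
\end{prop}

\proof The case $l=1$ is trivial, so let $l\ge2$. Extending constant sheaves on orbits by zero, we have on $\PP_\Delta$
\[ [IC_{\PP_\G}]=\sum_{\emptyset\ne\G'\le\G}g^*(\G/\G')\,[\Q_{T_{\G'}}],\qquad [\psi_!IC_{\PP^\circ}]=\sum_{\G_\sigma\ne\emptyset}w_\sigma\,[\Q_{T_{\G_\sigma}}]. \]
Let $\mathcal G=\bar\varphi_*\psi_!IC_{\PP^\circ}$. By (\ref{inv}),
\[ [\mathcal G]=\sum_{\G\ne\emptyset}c_\G\,[\bar\varphi_*IC_{\PP_\G}]. \]
The Grothendieck group is free over ${\bf Z}[t^{\pm1}]$ on the simple objects up to twist. The simple summands of $\bar\varphi_*IC_{\PP_\G}$ have support $\bar\varphi(\PP_\G)$, so different faces cannot cancel. If $c_\G\ne0$, each of these summands is therefore, up to twist, a composition factor of a perverse cohomology sheaf of $\mathcal G$. Its micro-support is then contained in that of $\mathcal G$. By Lemma \ref{fourier}(ii), it suffices to show that $H_f$ is non-characteristic for $\mathcal G$.

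Let ${\rm Rad}\,\mathcal G$ be the Radon transform of $\mathcal G$ on $\mathbb P(L)$, whose stalk at $[f]$ is $R\G(H_f,\mathcal G)$. By base change, its pullback to $L^{\rm qs}$ is the direct image with compact supports of $IC_\cX|_{\cX^\circ}$. The direct image of $IC_\cX$ has locally constant cohomology sheaves. So does the direct image of $IC_\cX|_{\cX\setminus\cX^\circ}$, by Lemma \ref{local}(ii), because $\cX\setminus\cX^\circ$ is a union of products $O_\sigma\times L^{\rm qs}$. Hence ${\rm Rad}\,\mathcal G$ has locally constant cohomology sheaves near $[f]$.

By the Radon inversion formula \cite{Bry}, the dual Radon transform of ${\rm Rad}\,\mathcal G$ agrees with a shift of $\mathcal G$ modulo constant complexes. Suppose that the micro-support of $\mathcal G$ contained a nonzero covector conormal to $H_f$. The estimates for smooth pullback and proper direct image \cite[5.4.4, 5.4.5]{KS} would then give a nonzero covector over $[f]$ in the micro-support of ${\rm Rad}\,\mathcal G$. This is impossible. \qed

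The second step is an identity over $L^\circ=L^{\rm qs}\cap L^{\rm nd}$. For Hodge numbers it is the formula of Batyrev and Borisov \cite{BB}, in the form given in \cite{BM}. We need it for variations of Hodge structure. Brackets around a graded object denote the alternating sum of its classes. For $\G\ne\emptyset$, put
\[ \zeta_\G=t\,[H_c^\bullet(Z_\G)]-(t-1)^{\dim\G},\qquad y_\G=(-1)^{\dim\G-1}\,t\,[\cV_\G], \]
and put $\zeta_\emptyset=y_\emptyset=1$.

\begin{lem}\label{class}
We have $\zeta_\G=\sum_{\G'\le\G}(-1)^{\dim\G-\dim\G'}g(\G/\G')\,y_{\G'}$.
\end{lem}

\proof Put $y'_\G=\sum_{\G'\le\G}g^*(\G/\G')\,\zeta_{\G'}$. By (\ref{inv}), the lemma holds with $y'$ in place of $y$, and we must show that $y'_\G=y_\G$. This is immediate if $\dim\G\le0$. Let $e=\dim\G\ge1$.

The closure $\overline Z_\G\subset\PP_\G$ is transversal to the orbits, so
\[ y'_\G=t\,[IH^\bullet(\overline Z_\G)]-[IH^\bullet(\PP_\G)]+g^*(\G/\emptyset). \]
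Write $[IH^\bullet(\PP_\G)]=\sum h_it^i$. Then $h_i=h_{e-i}$ and $g^*(\G/\emptyset)=\sum_{i\le e/2}(h_i-h_{i-1})t^i$. By the weak and hard Lefschetz theorems,
\[ [IH^\bullet(\overline Z_\G)]=\sum_{2i\le e-1}h_it^i+\sum_{2i>e-1}h_{i+1}t^i+(-1)^{e-1}[\mathcal W], \]
where $\mathcal W$ is the cokernel of $IH^{e-1}(\PP_\G)\to IH^{e-1}(\overline Z_\G)$. Hence $y'_\G=(-1)^{e-1}t\,[\mathcal W]$ is pure of weight $r_\G$.

By the degree bound for $g$, in the expression of $\zeta_\G$ by the $y'_{\G'}$ all terms with $\G'\ne\G$ have weight $<r_\G$. So $y'_\G$ is the part of $\zeta_\G$ of weight $e+1$. On the other hand, Theorem \ref{batyrev} and Poincar\'e duality give
\[ \zeta_\G=(-1)^{e-1}\big(1+t^e\,[PH^{e-1}(Z_\G)^\vee]\big). \]
The part of weight $e+1$ is $(-1)^{e-1}t^e[\cV_\G^\vee]$. This equals $y_\G$, since $\cV_\G$ is polarizable of weight $e-1$. \qed

Call a nonempty face $\G$ {\em essential} if $c_\G\ne0$ and $\tR_\G(f)\ne0$. By Proposition \ref{finite} and Theorem \ref{hodge}, this is equivalent to $c_\G\ne0$ and $\cV_\G\ne0$, so it does not depend on $f\in L^{\rm qs}$. For an essential face, the Hodge structure $V_\G(f)$ is defined for all $f\in L^{\rm qs}$. Here is our main result.

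\begin{theo}\label{main}
Let $\PP$ be a complete toric variety, and let $X\subset\PP$ be any quasi-smooth hypersurface, defined by $f\in S_\beta$. Let $\Delta\subset\Delta_\beta$ be a lattice polytope containing the Newton polytope of $f$. Then $\tau$, and $c_\G$ for every essential face $\G$, are polynomials with nonnegative coefficients. For every $k$ there is an isomorphism of rational Hodge structures
\[ IH^k(X)\ \cong\ \Q(-k/2)^{\oplus\tau_{k/2}}\ \oplus\bigoplus_{\substack{\G\ {\rm essential}\\ \dim\G+2j=k+1}}V_\G(f)(-j)^{\oplus c_{\G,j}}, \]
where the first term is absent for odd $k$. Consequently
\[ IH^{p,q}(X)\ \cong\ \C^{\,\delta_{pq}\tau_p}\ \oplus\bigoplus_{\substack{\G\ {\rm essential}\\ \dim\G+2j=p+q+1}}\big(\tR_\G(f)_{q+1-j}\big)^{\oplus c_{\G,j}}. \]
These isomorphisms come from isomorphisms of variations over $L^{\rm qs}$. The first summand is the space of monodromy invariants, and the summand belonging to each face is a canonical Hodge substructure. On it, the infinitesimal variation in the direction of $f'\in L$ is multiplication by $f'_\G$.
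\end{theo}

\proof We first work over $L^\circ$. The description of $X\cap O_\sigma$ in Section 5 gives, whether $\G_\sigma$ is empty or not,
\[ t\,[H_c^\bullet(X\cap O_\sigma)]=(t-1)^{d-\dim\sigma}+(t-1)^{d-\dim\sigma-\dim\G_\sigma}\,\zeta_{\G_\sigma}. \]
Multiply by $\gamma_\sigma$ and sum over $\sigma$. By Lemmas \ref{local}(ii) and \ref{class},
\[ t\,[\cH^\bullet]=\sum_\sigma\gamma_\sigma\cdot(t-1)^{d-\dim\sigma}+\sum_\G c_\G\,y_\G=t\Big(\tau+\sum_{\G\ne\emptyset}(-1)^{\dim\G-1}c_\G\,[\cV_\G]\Big). \]
Each $\cH^k$ is pure of weight $k$. Comparing weights, we get
\[ [\cH^k]=\tau_{k/2}\,[\Q(-k/2)]+\sum_{\dim\G+2j=k+1}c_{\G,j}\,[\cV_\G(-j)]. \]
By Corollary \ref{disjoint}, no two terms on the right have a common constituent. Hence the coefficient of each nonzero variation is nonnegative, and $\tau_{-1}=0$. Polarizable variations are semisimple, so the equality of classes gives an isomorphism over $L^\circ$. Its summands are sums of isotypic components for the monodromy, and therefore canonical.

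By Proposition \ref{finite} and Theorem \ref{hodge}, both sides are variations of Hodge structure on all of $L^{\rm qs}$. Since $\pi_1(L^\circ)\to\pi_1(L^{\rm qs})$ is onto, the isomorphism of local systems extends to $L^{\rm qs}$. It respects the Hodge filtrations by continuity. The remaining assertions follow from Theorem \ref{hodge}. \qed

\begin{exam}{\rm Let $\PP$ be the blow-up of $\PP^3$ at two fixed points, and let $\beta=5H-3E_1-3E_2$. This class has degree $-1$ on the line through the two points, so it is not nef. The polytope $\Delta=\Delta_\beta$ is combinatorially a cube, and $\PP_\Delta$ is the flop of that line. One finds $c_\Delta=1$ and $c_\emptyset=t^2-2t-1$. The only other face of positive dimension with $c_\G\ne0$ is an edge of length one, for which $c_\G=-1$ and $\cV_\G=0$. Thus $\tau=1+4t+t^2$, and every smooth member satisfies
\[ H^2(X)\cong\Q(-1)^4\oplus V(f). \]
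The four Tate classes are $H$, $E_1$, $E_2$ and the line.}
\end{exam}

\section{Residues and the usual Jacobian ring}

In this section $\PP$ is simplicial and $d\ge2$. Suppose first that $\dim\Delta=d$. Only the zero cone has $\G_\sigma=\Delta$, so $c_\Delta=1$. Hence $H^{d-1}(X)$ has a canonical summand $H_\Delta\cong V(f)$.

We embed $I_k$ in $S_{k\beta-\beta_0}$ by sending $x^{(k,w)}$ to $\prod_iz_i^{kb_i+\langle w,\ee_i\rangle-1}$. Then $B\,\omega_T/f^k=B\,\Omega_0/f^k$, where $\Omega_0$ is the form of \cite[\S9]{BC}. This form is regular on $\PP\setminus X$, so it has a residue in $H^{d-1}(X)$.

\begin{theo}\label{residue}
Let $X$ be quasi-smooth and $\dim\Delta=d$. The map $B\mapsto{\rm Res}(B\Omega_0/f^k)$ sends $I_k$ into $F^{d-k}H_\Delta$ and induces an isomorphism
\[ \tR(f)_k\cong H_\Delta^{d-k,\,k-1}. \]
Moreover, there is a linear form $\lambda$ on $S_{(d+1)\beta-2\beta_0}$ such that $(B,B')\mapsto\lambda(BB')$ induces a perfect pairing $\tR(f)_k\times\tR(f)_{d+1-k}\to\C$ for every $k$.
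\end{theo}

\proof First let $f\in L^\circ$. Choose a smooth toric variety $\widetilde\PP$ dominating $\PP$ and $\PP_\Delta$, with boundary $\widetilde D$. The closure $\widetilde X$ of $Z$ is smooth and transversal to $\widetilde D$. Since $B\in I_k$, the form $B\omega_T/f^k$ is regular on $\widetilde\PP\setminus\widetilde X$. Being of top degree, it restricts to zero on $\widetilde D$. So its residue lifts to
\[ H^{d-1}(\widetilde X,\widetilde X\cap\widetilde D)=H_c^{d-1}(Z). \]
The residue is a boundary map in Borel--Moore homology, and so it commutes with proper push-forward. Hence the residue on $X$ lies in the image of $H_c^{d-1}(Z)\to H^{d-1}(X)$. As $f$ varies, this image is a quotient of ${\rm Gr}^W_{d-1}H_c^{d-1}(Z)\cong\cV_\Delta$. It is therefore contained in $H_\Delta$.

Restriction to $Z$ maps $H_\Delta$ to $V(f)$ and takes these residues to those of Theorem \ref{batyrev}. So it is surjective, hence bijective. This isomorphism of variations extends to $L^{\rm qs}$, and the residues are holomorphic sections over $L^{\rm qs}$. The first assertion now follows from Theorem \ref{hodge} by continuity.

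By Corollary \ref{disjoint}, $H_\Delta$ is orthogonal to the other summands, so the cup product is nondegenerate on it. By \cite[Theorem 3.5]{M1}, the cup product of the leading Hodge components of the residues of $B$ and $B'$ is $\lambda(BB')$, up to a nonzero constant depending only on $k$, for a suitable linear form $\lambda$. \qed

For nondegenerate ample hypersurfaces, such a duality is known; see \cite{Ba,M1,VL}. We now compare $\tR(f)$ with the usual Jacobian ring $R(f)=S/J(f)$.

\begin{coro}\label{nef}
Let $X$ be a quasi-smooth big and nef Cartier divisor, and let $\Delta=\Delta_\beta$. Then the residue map
\[ R(f)_{k\beta-\beta_0}\to H^{d-k,\,k-1}(X) \]
has image $H_\Delta^{d-k,k-1}$. Its kernel is spanned by the elements $x^\mu Q_{\G,i}(f)$ of degree $k$ in Theorem {\rm\ref{gens}} with $\codim\G\ge3$.
\end{coro}

\proof Here $I_k=S_{k\beta-\beta_0}$. Put $\nu_i=(b_i,\ee_i)\in K^\vee$, so that $z_i\,\partial f/\partial z_i=\theta_{\nu_i}f$. The space $J(f)_{k\beta-\beta_0}$ is spanned by the $x^\mu\theta_{\nu_i}f$, where $\mu$ has degree $k-1$, $\langle\mu,\nu_i\rangle\ge0$, and $\langle\mu,\nu_j\rangle>0$ for $j\ne i$. The $\nu_j$ span $E^*$, are pairwise non-proportional, and include the normals of all facets. So these conditions say that $\mu$ is interior to $K$ or to a facet with normal $\nu_i$. Thus $J(f)_{k\beta-\beta_0}$ is spanned by the generators in Theorem \ref{gens} which are linear in $f$. Now apply Theorem \ref{residue}. \qed

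\begin{rem}{\rm If $X$ is ample, then $H_\Delta$ maps isomorphically to $PH^{d-1}(X)$. Indeed, this is a map of local systems, and it is bijective for nondegenerate $f$ by \cite[Proposition 11.6]{BC}. Also $\Delta$ is simple, so $g^*(\Delta/\G)=1$ for $\G\ne\emptyset$. Only the empty face can therefore contribute to the kernel, and only when $d$ is even and $k=d/2+1$. This recovers the isomorphisms of \cite[Theorem 10.13]{BC} and accounts for their exceptional index. For that index the kernel, which is the image of the map $H^d(\PP)\to R(f)$ of \cite[Remark 10.15]{BC}, is spanned by the Pfaffians $Q_\phi(f)$ of Proposition \ref{pfaff}.}
\end{rem}

\begin{exam}\label{ex.fail}{\rm Neither $J(f)$ nor $J_1(f)$ can replace $\tJ(f)$.

(a) Give $z_1,z_2$ degree $(1,0)$, give $z_3,z_4$ degree $(0,1)$, and give $z_5$ degree $(1,1)$. Let $\PP$ be the $\PP^2$-bundle over $\PP^1$ obtained by removing $\{z_1=z_2=0\}$ and $\{z_3=z_4=z_5=0\}$. The class $\beta=(1,1)$ is big and nef, and $f=z_1z_3+z_2z_4$ defines a smooth rational surface. Thus $H^{0,2}(X)=0$. However, $R(f)=\C[z_5]$ and $3\beta-\beta_0=0$, so $R(f)_{3\beta-\beta_0}=\C$.

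Here $\Delta_\beta$ is a pyramid over a square. Its apex $z_5$ carries the quadric $Q=v_{13}v_{24}-v_{14}v_{23}$, where $v_{ij}$ is the term in $z_iz_j$. The relation $z_5Q(f)=z_1\cdots z_5$ corresponds to $1\in S_0$, and it kills the extra class.

(b) For the smooth plane cubic $f=z_1^3+z_2^2z_3+z_3^3$, one has $J_1(f)=\langle z_1^2,z_2,z_3^2\rangle$. So $S/J_1(f)$ vanishes in degree $2\beta-\beta_0=3$, although $h^{0,1}=1$.}
\end{exam}

We finish with complete intersections, using the Cayley trick as in \cite{M3}. Let $f_j\in S_{\beta_j}$ for $1\le j\le c$, where $c\ge2$ and $\beta_j=[\sum_ib_{ij}D_i]$. Suppose that the differentials $df_j$ are independent at every common zero in $U(\Sigma)$. Let $X\subset\PP$ be the resulting quasi-smooth complete intersection.

Let $N$ be the dual of $M$. In $N\oplus{\bf Z}^c/{\bf Z}(1,\dots,1)$, take the rays through $(\ee_i,b_{i1},\dots,b_{ic})$ and through the $c$ unit vectors. The lifts of the cones of $\Sigma$, joined with proper subsets of the unit vectors, form a complete simplicial fan. Its toric variety $\PP'$ has coordinate ring $S[s_1,\dots,s_c]$, and $X'=\{\sum s_jf_j=0\}\subset\PP'$ is quasi-smooth.

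\begin{coro}
For every $k$, there is an isomorphism of Hodge structures
\[ H^{k+2c-2}(X')\cong H^k(X)(1-c)\oplus\bigoplus_{j=0}^{c-2}H^{k+2c-2-2j}(\PP)(-j). \]
Thus Theorem {\rm\ref{main}} for $X'$ describes the Hodge structure of $X$, with no positivity assumption on the $\beta_j$.
\end{coro}

\proof The fibres of $X'\to\PP$ are finite linear quotients of $\PP^{c-1}$ over $X$ and of $\PP^{c-2}$ elsewhere. Their rational cohomology is generated by the restriction of the class of $X'$. Hence
\[ [H^\bullet(X')]=(1+t+\dots+t^{c-2})\,[H^\bullet(\PP)]+t^{c-1}\,[H^\bullet(X)]. \]
All three varieties are complete $V$-manifolds, so their cohomology groups are pure and polarizable. Comparing weights gives the result. \qed

\begin{rem}{\rm Quasi-smoothness cannot be omitted from Theorem \ref{main}. For $\PP=\PP^d$ and $\Delta=\Delta_\beta$, the proof of Corollary \ref{nef} gives $\tR(f)_k=R(f)_{k\beta-\beta_0}$ for every $f$, and $\tR(f)$ is then infinite-dimensional as soon as $X$ is singular. Two questions are not settled here. We have computed cup products only on $H_\Delta$, and we have a closed formula for the forms $Q_{\G,i}$ only under the hypothesis of Proposition \ref{pfaff}.}
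\end{rem}

\end{document}
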